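# Cutoff for the asymmetric zero-range process at every bias, without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the asymmetric zero-range process on a segment has cutoff at its hydrodynamic equilibrium time, for every bias, every finite density and every bounded non-decreasing rate function. The flux need not be convex or concave. The same holds for unbounded Lipschitz rates under a regularity condition at infinity, which every convex flux satisfies and which is not needed in the totally asymmetric case. Some such condition is necessary: we construct concave rates for which the mixing time is not linear in the length of the segment.

## 1. Introduction

Fix $p\in(1/2,1]$ and put $q=1-p$, $d=p-q$, $r=q/p$. Throughout, the rate function satisfies
$$g(0)=0<g(1),\qquad 0\le g(j+1)-g(j)\le K .$$
In the zero-range process on $\{1,\dots,N\}$ with $k\ge1$ particles, a site holding $j$ particles sends one to the right at rate $pg(j)$ and one to the left at rate $qg(j)$. Jumps out of the segment are suppressed. Writing $g(j)!=g(1)\cdots g(j)$, the stationary law is
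$$\pi(\eta)\propto\prod_x r^{(N-x)\eta(x)}/g(\eta(x))! .$$
Let $t_{\rm mix}(\varepsilon)$ be the worst-case total-variation mixing time. We let $N\to\infty$ with $k/N\to\alpha\in[0,\infty)$.

For $0\le\varphi<\bar g:=\sup g$, let $\nu_\varphi$ be the law on $\mathbb N$ with $\nu_\varphi(j)\propto\varphi^j/g(j)!$, and let $R(\varphi)$ be its mean. Then
$$\nu_\varphi(g)=\varphi,\qquad \operatorname{Var}(\nu_\varphi)=\varphi R'(\varphi),\qquad R'(0)=1/g(1).$$
The *flux* is $\Phi=R^{-1}:[0,\infty)\to[0,\bar g)$. It is $K$-Lipschitz, because $\nu_\varphi$ is stochastically increasing in $\varphi$. We set $\Phi=0$ on $(-\infty,0)$.

### Previous results

For $g=\mathbf 1_{j\ge1}$ the model is equivalent to the asymmetric exclusion process, and Labbé and Lacoin [LL] proved cutoff at time $(1+\sqrt\alpha)^2N/d$. For general rates, the best results I know are due to Rameh [Ra]. For strictly convex or strictly concave $\Phi$, that paper bounds the mixing time from below by the hydrodynamic equilibrium time. It proves the matching upper bound in two cases:

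* $p=1$ and $\Phi$ is strictly convex, with a further hypothesis on $g$;
* $\Phi$ is bounded and strictly concave, and $(p,\alpha)$ satisfies an inequality which forces, in particular, $pg(1)>q\bar g$.

Rameh suggests that the result should hold more generally.

### New results

For $\alpha,a>0$, let $U_a$ be the bounded Lipschitz viscosity solution of
$$\partial_tU_a+\Phi(\partial_xU_a)=0\ \text{ on }(0,\infty)\times\mathbb R,\qquad U_a(0,x)=\min(\alpha,ax_+). \tag{1}$$
The function $U=\sup_aU_a$ describes the evolution of the mass $\alpha\delta_0$. Define
$$T(\alpha)=\sup\{t:U(t,1)>0\},\qquad T(0)=1/g(1).$$
Our regularity condition is the following.

**(R)** For some $\theta\in(r,1)$, as $k\to\infty$,
$$\tau(k):=\max_{0\le\varphi\le\theta g(k)}R'(\varphi)=o\big(k/\log^3k\big).$$

**Theorem 1.** Assume that $p=1$ or that (R) holds. Then for all $\alpha\in[0,\infty)$ and $\varepsilon\in(0,1)$,
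$$\frac{t_{\rm mix}(\varepsilon)}N\longrightarrow\frac{T(\alpha)}{p-q}.$$

**Corollary 2.** This conclusion holds for every $p\in(1/2,1]$ and every $\alpha$ in each of the following cases:

1. $g$ is bounded;
2. $\Phi$ is convex;
3. $\Phi$ is concave and $g(k)/\log^3k\to\infty$;
4. $g(j)=\log(1+j)$.

Convexity or concavity of $g$ implies that of $\Phi$, strictly unless $g$ is linear [BS, Proposition 3.1]. So case 3 includes $g(j)=j^\gamma$ for $0<\gamma<1$.

**Proposition 3.** We have
$$\max\Big\{\frac1{g(1)},\ \inf_{\rho>0}\frac{\alpha+\rho}{\Phi(\rho)}\Big\}\le T(\alpha)\le\inf_{\rho>0}\Big[\Big(1+\frac\alpha\rho\Big)\sup_{0<u\le\rho}\frac u{\Phi(u)}\Big].$$
Hence $T(\alpha)=1/g(1)$ if $\Phi(\rho)\ge g(1)\rho$ for all $\rho$, for example if $\Phi$ is convex. Likewise $T(\alpha)=\inf_\rho(\alpha+\rho)/\Phi(\rho)$ if $\Phi(\rho)/\rho$ is non-increasing, for example if $\Phi$ is concave.

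Thus Theorem 1 contains both cutoff results of [Ra], and removes their restrictions on the bias, the density and the shape of the flux. Its conclusion does not extend to all monotone Lipschitz rates.

**Theorem 4.** For every $p\in(1/2,1)$ and $\gamma\in(0,1)$ there is a concave rate function with $g(k)\asymp(\log k)^\gamma$, strictly concave flux and $\tau(k)=O(k/\log^\gamma k)$, such that along a sequence $N=k\to\infty$,
$$t_{\rm mix}(1/4)\ge cN(\log N)^{1-\gamma}.$$

So the exponent $3$ in (R) cannot be replaced by any exponent below $1$. I do not determine the optimal exponent.

### Method

As in [LL, Ra], we combine a hydrodynamic limit with control of the last particle and of the stack at $N$. The comparison with exclusion used in [Ra] loses speed. We replace it by two exponential Lyapunov functions, in the spirit of the discrete Hopf–Cole transform, which give the sharp speeds. The remaining boundary layer has $O(\log N)$ sites, and we mix it with a logarithmic Sobolev inequality.

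The hydrodynamic limit for bounded rates and bounded profiles is due to Rezakhanlou [Re1]. We prove the version we need by the monotone-scheme method of [BaS, Re2]. The logarithmic Sobolev inequality uses the martingale decomposition of [LY] together with a monotone coupling, as in [HS], and a Hardy-type estimate in the spirit of [M].

## 2. Tools

Constants $c,C>0$ do not depend on $N$, and we omit integer parts. "Whp" means with probability tending to $1$, uniformly in the initial state of the process on the segment.

**Coupling.** Attach to each site $x$ two Poisson processes of points $(t,u)\in(0,\infty)^2$, of intensities $p$ and $q$. At a point of the first (second) process, a particle jumps from $x$ to the right (left) if $u\le g(\eta(x))$. All processes use these clocks. The sitewise order $\eta\le\eta'$ is then preserved. The particles of $\eta'-\eta$ leave $x$ to the right and left at rates $p$ and $q$ times $g(\eta'(x))-g(\eta(x))$.

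A *height function* of $\eta$ satisfies $h(x)-h(x-1)=\eta(x)$. The value $h(x)$ falls by one at a jump $x\to x+1$ and rises by one at a jump $x+1\to x$. Unless stated otherwise, $h(x)=\sum_{y\le x}\eta(y)$.

For two processes, $D(x)=h(x)-h'(x)$ increases at rate
$$p\,[g(\eta'(x))-g(\eta(x))]_++q\,[g(\eta(x+1))-g(\eta'(x+1))]_+ ,$$
which is at most
$$Kp\,[D(x-1)-D(x)]_++Kq\,[D(x+1)-D(x)]_+ .\tag{2}$$
So the order $h\le h'$ is preserved. This remains true if some left jumps of $\eta$, or some right jumps of $\eta'$, are suppressed.

**Lemma 5.** Suppose two processes follow the dynamics without walls on $I=[x-\ell,x+\ell]$, and $\mathbb E|D_s(y)|\le J$ for $y\in I$ and $s\le t$. Then
$$\mathbb P\big(D_0\le0\text{ on }I,\ D_s(x)>0\text{ for some }s\le t\big)\le J(Kt)^\ell/\ell! .$$
This is at most $J2^{-\ell}$ if $\ell\ge6Kt$.

*Proof.* Count the upward jumps of $D(y)_+$ during $[0,s]$ on the event $\{D_0\le0\text{ on }I\}$. Let $e_j(s)$ be the largest expectation of this count over $|y-x|\le\ell-j$. By (2), these jumps occur at rate at most $KpD(y-1)_++KqD(y+1)_+$. Hence $e_1(s)\le JKs$ and $e_{j+1}(s)\le K\int_0^se_j$. Iterate. ∎

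We put $V=6K/d$.

**Drift bounds.** Let $\mathcal L$ denote the generator. Suppose $F\ge0$ satisfies $\mathcal LF\le-\kappa F+y(s)$ at all times $s$ before a stopping time $\sigma$, where $\kappa\ge0$ and $y\ge0$ is deterministic. Optional stopping gives
$$\mathbb E[F_t;\sigma\ge t]\le e^{-\kappa t}\mathbb EF_0+\int_0^te^{-\kappa(t-s)}y(s)\,ds,\tag{3}$$
$$\mathbb P\Big(\sup_{s\le t\wedge\sigma}F_s\ge u\Big)\le\frac1u\Big(\mathbb EF_0+\int_0^ty(s)\,ds\Big).\tag{4}$$
For $\lambda>0$ write $p_\lambda=p(1-e^{-\lambda})$ and $q_\lambda=q(e^\lambda-1)$. As $\lambda\downarrow0$, we have $p_\lambda/\lambda\uparrow p$ and $q_\lambda/\lambda\downarrow q$.

## 3. The macroscopic evolution

In this section $\alpha>0$. We use the standard theory of viscosity solutions [CL, CIL]. Problem (1) has a unique bounded Lipschitz solution. Since $\Phi$ is Lipschitz, the comparison principle holds: a bounded upper semicontinuous subsolution stays below a bounded lower semicontinuous supersolution if it starts below it.

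In particular $0\le U\le\alpha$, and $U$ is non-decreasing in $x$. Since (1) holds almost everywhere,
$$0\le U(s,x)-U(t,x)\le\bar g\,(t-s)\qquad(s<t).\tag{5}$$

**Lemma 6.**

(a) If $U(s,x)>0$, then $U(t,y)>0$ whenever $t\ge s$ and $y>x+g(1)(t-s)$.

(b) If $t>T(\alpha)$, then $U(t,x_1)=0$ for some $x_1>1$.

(c) If $t<T(\alpha)$, then $U(t,x)>0$ for some $x<1$.

*Proof.* (a) Choose $a$ with $U_a(s,x)>0$. Let $\chi:\mathbb R\to[0,1]$ be smooth, non-decreasing, Lipschitz, and positive exactly on $(0,\infty)$. Let $v>g(1)=\Phi'(0)$. For small $\delta>0$, the function $\delta\chi(y-x-v(t-s))$ is a subsolution lying below $U_a$ at time $s$. Apply comparison.

(b) For $\lambda\ge1$, the function $\lambda^{-1}U_a(\lambda t,\lambda x)$ is a solution with a smaller initial datum than $U_a$. Hence $U(\lambda t,\lambda x)\le\lambda U(t,x)$. Take $t'\in(T(\alpha),t)$ and $x_1=\lambda=t/t'$.

(c) Some $U_a(t,1)$ is positive, and $U_a$ is continuous. ∎

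*Proof of Proposition 3.* For $\alpha=0$ both bounds equal $1/g(1)$. Let $\alpha>0$. Lemma 6(a) gives $T(\alpha)\ge1/g(1)$.

By Hopf's formula for concave initial data [BE],
$$Y(t,x)=\min_{0\le\rho\le a}\{\alpha+\rho(x-\alpha/a)-t\Phi(\rho)\}$$
is a viscosity solution with datum $\min(\alpha,ax)$. So $Y_+$ is a bounded subsolution, and $Y_+\le U_a$. If $t<T_0:=\inf_\rho(\alpha+\rho)/\Phi(\rho)$ and $\alpha/a\le1-t/T_0$, then $Y(t,1)\ge\alpha(1-t/T_0)>0$. Hence $T(\alpha)\ge T_0$.

Finally, let $v=\inf_{0<u\le\rho}\Phi(u)/u$. The function $\min\{\alpha,(\alpha+\rho(x-vt))_+\}$ is a supersolution, because its subgradients have the form $(-vu,u)$ with $0\le u\le\rho$. It dominates every $U_a$ and vanishes at $x=1$ when $t\ge(1+\alpha/\rho)/v$. ∎

Let $H$ be the height function of the process **on $\mathbb Z$** started from $k\delta_0$. Put $u_N(t,x)=H_{Nt/d}(Nx)/N$ and
$$w^+(t,x)=\inf\{z:\mathbb P(u_N(t,x)>z)\to0\},\qquad w^-(t,x)=\sup\{z:\mathbb P(u_N(t,x)<z)\to0\}.$$

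**Proposition 7.** $U(t,x)\le w^-(t,x)\le w^+(t,x)\le U(t,x')$ for all $x'>x$.

*Proof. Step 1: comparison with planes.* Let $P(t,x)=z+\rho x-\Phi(\rho)t$ with $\rho\ge0$. Let $s\le t$ and $\ell>V(t-s)$. We claim that
$$w^+(s,\cdot)\le P(s,\cdot)\text{ on }[x-\ell,x+\ell]\quad\Longrightarrow\quad w^+(t,x)\le P(t,x),\tag{6}$$
and that the same holds for $w^-$ with both inequalities reversed.

By monotonicity in space and a finite grid, whp $u_N(s,\cdot)\le P(s,\cdot)+\varepsilon$ on the whole interval. Embed the corresponding sites in a longer cycle. At time $Ns/d$, start a process on this cycle from the invariant product law with marginals $\nu_{\Phi(\rho)}$. Normalise its height function $h'$ so that initially $h'(Nx)=N(P(s,x)+2\varepsilon)$. By the law of large numbers, whp $H\le h'$ on the interval at that time. By Lemma 5, whp $H(Nx)\le h'(Nx)$ at time $Nt/d$.

Let $\bar h$ be the average of $h'$ over $[Nx,N(x+\ell))$. By stationarity, at each time $\bar h-h'(Nx)$ is within $O(\sqrt N)$ of $\rho\ell N/2$ in $L^2$. Similarly, the drift of $\bar h$ is within $O(N^{-1/2})$ of $-d\,\Phi(\rho)$ in $L^2$. Its martingale part has variance $O(1)$. Hence $h'_{Nt/d}(Nx)/N\to P(t,x)+2\varepsilon$ in probability. This proves (6). The argument for $w^-$ is symmetric.

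*Step 2: viscosity inequalities.* Let $\bar u$ be the upper semicontinuous envelope of $w^+$, and $\underline u$ the lower semicontinuous envelope of $w^-$. Suppose a $C^1$ function $\psi$ touches $\bar u$ from above at $(t_0,x_0)$, with $t_0>0$. Then $\rho=\partial_x\psi(t_0,x_0)\ge0$, since $\bar u$ is non-decreasing in $x$. Uniformly over $|y-x_0|\le3V\delta$,
$$w^+(t_0-\delta,y)\le\bar u(t_0,x_0)-\delta\,\partial_t\psi(t_0,x_0)+\rho(y-x_0)+o(\delta).$$
Apply (6) with $s=t_0-\delta$ at all $(t,x)$ near $(t_0,x_0)$, and take the upper envelope. This gives
$$0\le-\delta\big(\partial_t\psi(t_0,x_0)+\Phi(\rho)\big)+o(\delta).$$
So $\bar u$ is a subsolution. Symmetrically, $\underline u$ is a supersolution.

Step 1 with $\rho=0$ gives $w^+=0$ for $x<-Vt$ and $w^-=\alpha$ for $x>Vt$. Thus
$$U_a(t,x)\le\underline u(t,x),\qquad\bar u(t,x)\le U_a(t,x+\alpha/a)$$
hold at $t=0$, and by comparison at all times. Let $a\to\infty$. ∎

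## 4. The last particle

The hydrodynamic limit does not see $o(N)$ particles lagging behind. We now show that there are none.

**Proposition 8.** If $t>T(\alpha)$ and $S=Nt/d$, then whp $H_S(N)=0$.

*Proof.* Let $X_1\le\dots\le X_k$ be the positions of the particles on $\mathbb Z$. A right jump moves the highest label at its site, and a left jump moves the lowest. For $A>1$, small $\lambda>0$ and $m\le k$, set
$$F=\sum_{i=1}^mA^ie^{-\lambda X_i},\qquad\kappa=g(1)(p_\lambda-q_\lambda)(1-1/A)>0.$$
A site $x$ carrying exactly the labels $i,\dots,j$, with $j\le m$, contributes to $\mathcal LF$ the amount
$$g(j-i+1)e^{-\lambda x}(q_\lambda A^i-p_\lambda A^j)\le-g(1)(p_\lambda-q_\lambda)A^je^{-\lambda x}\le-\kappa\sum_{l=i}^jA^le^{-\lambda x}.$$
The only other site that can contribute is $X_m$. Therefore
$$\mathcal LF\le-\kappa F+Cg(k)A^me^{-\lambda X_m},\tag{7}$$
and the last term is absent if $m=k$. The speed $v=\kappa/(d\lambda)\le g(1)$ can be made arbitrarily close to $g(1)$. Note that $F\ge e^{-\lambda N}$ whenever $H(N)>0$.

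If $\alpha=0$, take $m=k$ and arrange $vt>1$. Then $\mathbb P(H_S(N)>0)\le CA^ke^{\lambda N(1-vt)}\to0$.

Now let $\alpha>0$. Take $x_1$ from Lemma 6(b), and fix $1<x_3<x_2<x_1$. By Lemma 6(a), $U(s,x)=0$ for $s\le t$ and $x<x_1-g(1)(t-s)$. In particular $g(1)t\ge x_1$. Choose $A,\lambda$ with $(g(1)-v)t\le x_2-x_3$. Then choose $\varepsilon\in(0,\alpha)$ with $\varepsilon\log A<\lambda(x_3-1)$, and put $m=\lceil\varepsilon N\rceil$.

We claim that whp
$$X_m(Ns/d)\ge N\big(x_2-g(1)(t-s)\big)\quad\text{for all }s\le t.\tag{8}$$
Fix $x'\in(x_2,x_1)$ and a finite grid of times in $[0,t]$, containing $0$, of mesh $\delta$. By Proposition 7, whp $H\le m-1$ to the left of $N(x'-g(1)(t-s))$ at every grid time $s$. Between grid times, apply Lemma 5 with the empty configuration $h'\equiv m-1$. This proves (8) once $(2V+g(1))\delta<x'-x_2$.

Apply (3) and (7), stopping when (8) first fails. Since $vt\ge x_3$,
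$$\mathbb E[F_S;\ (8)\text{ holds}]\le CN^2A^me^{-\lambda Nx_3}=o(e^{-\lambda N}).$$
Markov's inequality finishes the proof. ∎

## 5. The process on the segment

Let $\eta$ be the process on the segment, from any initial state. Let $W_y=h(N-y)$ be the number of particles at distance at least $y$ from $N$, so that $W_0=k$. Fix $\beta>1$ with $q\beta<p$. Then $p/\beta+q\beta\le1$. Set
$$n=\lceil4\log N/\log\beta\rceil .$$
Detailed balance gives $\pi(g(\eta(N-y)))=r^y\pi(g(\eta(N)))$. Hence
$$\pi(W_n>0)\le\sum_{y\ge n}r^yg(k)/g(1)\to0.\tag{9}$$

Let $\eta^\circ\le\eta$ be the process with the same initial state in which particles are removed on reaching $N$. Its number of particles $|\eta^\circ|$ is non-increasing.

**Lemma 9.** Whp, $W_n(s)\le|\eta^\circ_s|\le H_s(N)$ for all $s\le N^2$.

*Proof.* The process $\eta^\circ$ lies sitewise below the process on $\{1,2,\dots\}$ with the same initial state. The height function of the latter is at most $H$, since only left jumps are suppressed. This gives the second inequality.

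For the first, consider
$$Y=|\eta^\circ|+\sum_x(\eta-\eta^\circ)(x)\,\beta^{N-x}.$$
Initially $Y=k$, and removals do not change $Y$. Each site $x<N$ contributes a non-positive drift, and site $N$ contributes at most $q(\beta-1)g(k)\le g(k)$. By (4), $Y$ reaches $\beta^n\ge N^4$ before time $N^2$ with probability $O(1/N)$. Otherwise $\eta=\eta^\circ$ on $[1,N-n]$ throughout. ∎

### The lower bound in Theorem 1

This part does not use (R). Let $t<T(\alpha)$. By (9), it suffices to find an initial state for which $W_n(Nt/d)>0$ with probability tending to $1$.

If $\alpha=0$, start from $\delta_1+(k-1)\delta_N$. Then $\eta^\circ$ is a single walker of speed $d\,g(1)$, and $g(1)t<1$.

If $\alpha>0$, start from $k\delta_1$. Let $H'$ be the height function of the process on $\mathbb Z$ started from $k\delta_n$. By (2), $H'\le h$ until a particle of that process reaches $0$. This has probability at most $k\beta^{-n}$, because $\sum_i\beta^{-X_i}$ is a supermartingale. By Lemma 6(c) and Proposition 7, there is $x<1$ with $H'_{Nt/d}(Nx+n)>0$ whp. ∎

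### Draining the boundary layer

**Lemma 10.** Let $\lambda>0$, $A>1$, $m\ge1$ and $1\le j<n$. Put
$$B=Ae^{\lambda m},\qquad f_y=B^ye^{\lambda W_y},\qquad F=\sum_{y=j}^{n-1}f_y .$$
At every configuration with $g(W_{j-1})\le G$,
$$\mathcal LF\le-\kappa F+g(m)f_n,\qquad\kappa=p_\lambda(1-1/A)g(m)-q_\lambda G.$$
The same holds for the process confined to the last $n$ sites.

*Proof.* For $j\le y<n$ we have $\mathcal Lf_y\le\big(q_\lambda G-p_\lambda g(\eta(N-y))\big)f_y$. If $\eta(N-y)<m$, then $f_{y+1}\ge Af_y$. So in all cases
$$g(\eta(N-y))f_y\ge g(m)(f_y-f_{y+1}/A).$$
Sum over $y$. ∎

**Proposition 11.** Let $t>T(\alpha)$, $S=Nt/d$ and $\varepsilon>0$. Whp, $\eta^\circ_S=0$, $W_n=0$ throughout $[S,N^2]$, and $W_1(S)\le\varepsilon Ng(k)$.

*Proof.* The first two claims follow from Proposition 8 and Lemma 9. The third is trivial if $\alpha=0$ or $g$ is unbounded, since $W_1\le k$.

Suppose $\alpha>0$ and $\bar g<\infty$. By (5) and Lemma 6(b), $U(s,x_1)\le\bar g(t-s)$ for $s\le t$. In particular $\alpha\le\bar gt$. Apply Proposition 7 on a finite grid of times, and use Lemma 9 and the monotonicity of $|\eta^\circ|$. This shows that whp
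$$W_n(Ns/d)\le N\big(\bar g(t-s)+\varepsilon\big)\quad\text{for all }s\le t.\tag{10}$$

Use Lemma 10 with $j=1$ and $G=\bar g$. Choose constants $m,A$ large and $\lambda$ small, so that $v=\kappa/(d\lambda)\in(0,\bar g]$ satisfies $(\bar g-v)t\le\varepsilon$. Since $B^n=N^{O(1)}$, inequality (3) gives
$$\mathbb E\big[e^{\lambda W_1(S)};\ (10)\text{ holds}\big]\le N^{O(1)}\big(e^{\lambda(k-vtN)}+e^{2\lambda\varepsilon N}\big)\le N^{O(1)}e^{2\lambda\varepsilon N}.$$
So whp $W_1(S)\le3\varepsilon N$. This suffices, because $\varepsilon$ is arbitrary and $g(k)\ge g(1)$. ∎

When $p=1$, the identity $\eta^\circ_S=0$ means that $\eta_S=k\delta_N$. This proves Theorem 1 for $p=1$. **From now on $p<1$.**

## 6. A logarithmic Sobolev inequality for the boundary layer

Fix $\theta\in(r,1)$ and write
$$G=g(k),\qquad\tau=\tau(k),\qquad L=\log N,\qquad m=\min\{j:g(j)\ge\theta G\}.$$
Note that $\tau g(1)\ge1$. Let $1\le M\le\min(k,C_0mL)$ for a constant $C_0$. The *restricted chain* is the process on
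$$\Omega'=\{W_n=0,\ W_1\le M\}$$
in which jumps out of $\Omega'$ are suppressed. It is reversible for $\mu=\pi(\cdot\mid\Omega')$. Let $\mathcal E$ be its Dirichlet form.

**Proposition 12.** $\operatorname{Ent}_\mu(f^2)\le C\tau L^2\,\mathcal E(f)$ for all $f$.

For a unimodal density, the mean and any mode differ by at most $\sqrt3$ standard deviations [JR]. Apply this to a $\nu_\varphi$-distributed variable plus an independent uniform variable on $[-\frac12,\frac12]$. We obtain
$$|R(\varphi)-i|\le\sqrt{3\tau\varphi}+\tfrac12\qquad\text{if }g(i)\le\varphi\le g(i+1)\text{ and }\varphi\le\theta G.\tag{11}$$
Taking $i=m-1$ and $\varphi=\theta G$ gives $m\le C\tau G$. Hence
$$M\le C\tau GL.\tag{12}$$

### One site

**Lemma 13.** Let $l\le M$. Let $\omega$ be a probability on $\{0,\dots,l\}$ with $\omega(i)g(i)=\omega(i-1)b(i)$ for $1\le i\le l$, where $b$ is non-increasing and $N^{-C}\le b\le rG$. Then, for all $F$,
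$$\operatorname{Ent}_\omega(F^2)\le C\tau L^2\sum_{i=1}^l\omega(i)g(i)\big(F(i)-F(i-1)\big)^2.$$

*Proof.* The law $\omega$ is log-concave. Let $i_0$ be its largest mode, and put $b(l+1)=0$. Set
$$\gamma=\max\{g(i_0),b(i_0+1)\},\qquad\hat\gamma=\max\{\gamma,g(1)\}.$$
Then $g(i_0)\le\gamma\le g(i_0+1)$ and $\gamma\le rG$. Also $b(i)\ge\gamma$ for $i\le i_0$, and $b(i)\le\gamma$ for $i>i_0$.

*Step 1: a restoring force.* Let $\tau'=C_1\tau L$ with $C_1$ large, and $\sigma=\sqrt{\tau'\hat\gamma}\ge1$. Writing $\Delta=|g(i)-\gamma|$, we claim that
$$|i-i_0|\le\tau'\Delta+\sigma\qquad(0\le i\le l).\tag{13}$$
If $g(i)\le\theta G$, two applications of (11) give
$$|i-i_0|\le\tau\Delta+\sqrt{3\tau\gamma}+\sqrt{3\tau g(i)}+1\le2\tau\Delta+6\sqrt{\tau\hat\gamma}.$$
Otherwise $\Delta\ge(\theta-r)G$, and (13) follows from (12).

*Step 2: a Hardy inequality.* Fix one side of $i_0$ and write $i=i_0\pm\ell$ on that side. Put $\omega_\ell=\omega(i)$, extended by zero, and
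$$f_\ell=F(i)-F(i_0),\qquad c_\ell=\max\{g(i),\gamma\},\qquad\delta_\ell=1-\omega_{\ell+1}/\omega_\ell .$$
The inequalities between $b$, $g$ and $\gamma$ show the following for $\ell\ge1$, on either side:

* $\hat\gamma\le c_\ell\le\gamma+\Delta$;
* $\delta_\ell\ge\Delta/c_\ell$;
* the edge between $\ell-1$ and $\ell$ has weight at least $c_\ell\omega_\ell$ in the sum in the lemma.

Define, with sums over $\ell\ge1$,
$$E=\sum c_\ell\omega_\ell(f_\ell-f_{\ell-1})^2,\qquad Q=\sum\omega_\ell f_\ell^2,\qquad P=\sum\ell\delta_\ell\,\omega_\ell f_\ell^2 .$$
By (13), $\ell\le\tau'c_\ell\delta_\ell+\sigma$, and therefore $\ell^2\le\tau'c_\ell(2\ell\delta_\ell+1)$. Summation by parts and Cauchy–Schwarz give
$$P=Q+\sum\omega_\ell(\ell-1)(f_\ell^2-f_{\ell-1}^2)\le Q+2\sum\omega_\ell\,\ell\,|f_\ell||f_\ell-f_{\ell-1}|\le Q+2\sqrt{\tau'(2P+Q)E}.$$

Next we bound $Q$. Since $\omega_\ell$ is non-increasing, Cauchy–Schwarz gives $\omega_\ell f_\ell^2\le\ell E/\hat\gamma$. So the terms with $\ell\le10\sigma$ contribute at most $100\tau'E$. For $\ell>10\sigma$, (13) gives $\Delta\ge\ell/(2\tau')$, whence
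$$\ell\delta_\ell\ge\frac{\ell\Delta}{\gamma+\Delta}\ge\frac{\ell^2}{2\sigma^2+\ell}\ge8.$$
Thus $Q\le P/8+100\tau'E$. Combining the bounds on $P$ and $Q$ yields
$$P+Q\le C\tau'E.\tag{14}$$

*Step 3: entropy.* The number $s=\log(\omega_{\ell-1}/\omega_\ell)$ lies in $[0,CL]$. So $s\le(1+s)(1-e^{-s})\le CL\delta_{\ell-1}\le CL\delta_\ell$. Log-concavity and $\omega_0\ge1/(M+1)$ now give
$$\log(1/\omega_\ell)\le CL(1+\ell\delta_\ell).$$
Let $f=F-F(i_0)$. Rothaus' inequality [BGL, Lemma 5.1.4] states that $\operatorname{Ent}_\omega(F^2)\le\operatorname{Ent}_\omega(f^2)+2\omega(f^2)$. Moreover $\operatorname{Ent}_\omega(f^2)\le\sum_i\omega(i)f(i)^2\log(1/\omega(i))$, because $\omega(i)f(i)^2\le\omega(f^2)$. So each side of $i_0$ contributes at most $CL(P+Q)$. Apply (14). ∎

### Proof of Proposition 12

Relabel the last $n$ sites as $1,\dots,n$, and subtract $k-M$ particles from site $n$. The restricted chain becomes a zero-range process with $M$ particles. Its rates are $g_x=g$ for $x<n$, and $g_n(i)=g(k-M+i)\mathbf 1_{i\ge1}$. They are non-decreasing and lie in $[g(1),G]$ for $1\le i\le M$.

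Let $\mu_{j,l}$ be the stationary law of this process on the sites $j,\dots,n$ with $l$ particles:
$$\mu_{j,l}(\zeta)=Z_{j,l}^{-1}\prod_{x=j}^nr^{(n-x)\zeta(x)}/g_x(\zeta(x))! .$$
With $z_{j,l}=Z_{j,l-1}/Z_{j,l}$, we have
$$\mu_{j,l}(\zeta+\delta_x)\,g_x(\zeta(x)+1)=r^{n-x}z_{j,l}\,\mu_{j,l-1}(\zeta).\tag{15}$$
The dynamics preserves the sitewise order. So $\mu_{j,l-1}$ and $\mu_{j,l}$ can be coupled to differ by one added particle. By (15), $z_{j,l}=\mu_{j,l}(g_n(\zeta(n)))$. It follows that $z_{j,l}$ is non-decreasing in $l$, and
$$(1-r)g(1)\le z_{j,1}\le z_{j,l}\le G\qquad(1\le l\le M).$$

Write $z=z_{1,M}$, $\mu^-=\mu_{1,M-1}$ and $\nabla_xf(\zeta)=f(\zeta+\delta_{x+1})-f(\zeta+\delta_x)$. By (15),
$$\mathcal E(f)=pz\sum_{x<n}r^{n-x}\mu^-\big[(\nabla_xf)^2\big].$$

Fix $j<n$ and condition $\mu=\mu_{1,M}$ on the first $j-1$ coordinates, leaving $l$ particles. Let $\omega$ be the conditional law of the $j$-th coordinate. It satisfies the hypotheses of Lemma 13 with $b(i)=r^{n-j}z_{j+1,l-i+1}$, since $n=O(L)$. Let $F_j(i)$ be the square root of the conditional mean of $f^2$ when, in addition, the $j$-th coordinate equals $i$. The chain rule for entropy reads
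$$\operatorname{Ent}_\mu(f^2)=\sum_{j<n}\mu\big[\operatorname{Ent}_\omega(F_j^2)\big].$$

Let $\zeta$ have the given first $j-1$ coordinates, $\zeta(j)=i-1$, and remaining coordinates of law $\mu_{j+1,l-i}$. By the coupling above, there is a random site $Y>j$ such that
$$F_j(i)^2=\mathbb Ef(\zeta+\delta_j)^2,\qquad F_j(i-1)^2=\mathbb Ef(\zeta+\delta_Y)^2 .$$
The triangle inequality in $L^2$ and Cauchy–Schwarz give
$$\big(F_j(i)-F_j(i-1)\big)^2\le\mathbb E\Big(\sum_{x=j}^{n-1}|\nabla_xf(\zeta)|\Big)^2\le C\sum_{x=j}^{n-1}r^{-(x-j)/2}\,\mathbb E(\nabla_xf(\zeta))^2 .$$
Multiply by $\omega(i)g(i)$, sum over $i$, and average over the conditioning. By (15), this turns the law of $\zeta$ into the measure $r^{n-j}z\,\mu^-$. Lemma 13 therefore gives
$$\operatorname{Ent}_\mu(f^2)\le C\tau L^2z\sum_{x<n}r^{n-x}\mu^-\big[(\nabla_xf)^2\big]\sum_{j\le x}r^{(x-j)/2}\le C\tau L^2\mathcal E(f).\qquad∎$$

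## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* It remains to prove the upper bound for $p<1$ under (R). Keep the notation of Section 6, with $\theta$ given by (R). Fix $t>T(\alpha)$ and $\varepsilon>0$.

By Proposition 11, whp $W_n=0$ and $W_1\le\varepsilon NG$ at time $S=Nt/d$. From then until time $N^2$, whp $\eta$ coincides with the process $\eta'$ confined to the last $n$ sites.

Apply Lemma 10 to $\eta'$ with $j=1$ and the present $m$ and $G$. Since $p\theta>q$, we can choose constants $\lambda,A$ with $\kappa\ge cG$. Then
$$\mathcal LF\le-cGF+GB^n,\qquad F_S\le nB^ne^{\lambda\varepsilon NG}.\tag{16}$$
At time $S'=S+\lambda\varepsilon N/c$, inequality (3) gives $\mathbb EF\le(n+1/c)B^n$. By (4), whp $F\le N^3B^n$ throughout $[S',S'+N]$. This bound on $F$ implies
$$W_1\le M:=\min(k,\lfloor C_0mL\rfloor)$$
for a suitable constant $C_0$. So whp $\eta$ coincides with the restricted chain during $[S',S'+N]$.

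Integrate the drift inequality in (16) against the stationary law $\pi(\cdot\mid W_n=0)$ of $\eta'$. The mean of $F$ under this law is at most $B^n/c$. Together with (9), this gives $\pi(\Omega')\to1$, so $\|\mu-\pi\|_{\rm TV}\to0$.

For a reversible chain, the inequality $\operatorname{Ent}(f^2)\le\Lambda\mathcal E(f)$ implies that relative entropy decays at least as fast as $e^{-s/\Lambda}$ [DS]. Here we may take $\Lambda=C\tau L^2$. The initial entropy is at most $\log(1/\min\mu)\le CML\le N^2$. By Pinsker's inequality, the restricted chain is within $o(1)$ of $\mu$ after time $3\Lambda L$, from any state. Since $\tau$ is non-decreasing and $k=O(N)$, condition (R) gives $\Lambda L=o(N)$.

The worst-case distance to $\pi$ therefore tends to $0$ at time $N(t/d+\lambda\varepsilon/c+o(1))$. The constants $\lambda,c$ do not depend on $\varepsilon$. Let $\varepsilon\downarrow0$ and $t\downarrow T(\alpha)$. ∎

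*Proof of Corollary 2.* If $g$ is bounded, then $\tau(k)\le\max_{[0,\theta\bar g]}R'<\infty$. If $\Phi$ is convex, then $R'\le1/g(1)$.

Suppose $\Phi$ is concave. Take $\theta<\theta'<\theta''<1$, and let $m'=\min\{j:g(j)\ge\theta''g(k)\}\le k$. Then $\nu_{\theta'g(k)}(m'+j)\le(\theta'/\theta'')^j$, so $R(\theta'g(k))\le m'+C$. Since $R$ is convex,
$$\tau(k)\le\frac{R(\theta'g(k))}{(\theta'-\theta)g(k)}\le\frac{Cm'}{g(k)}\le\frac{Ck}{g(k)}.\tag{17}$$
This settles case 3. In case 4, $\Phi$ is concave and $m'\le(1+k)^{\theta''}$, so (17) again gives (R). ∎

## 8. Proof of Theorem 4

We make the last two sites behave like a slow Ehrenfest urn, and follow an approximate eigenfunction as in Wilson's method [W].

Let $\Theta=r^{-3/2}$, so that $r^2\Theta<1<r\Theta$, and let $k_i=\lceil\exp(\Theta^{i/\gamma})\rceil$. Let $g$ be the piecewise linear function with $g(0)=0$ and $g(k_i)=\Theta^i$ for $i\ge i_1$. For $i_1$ large, its slopes decrease. So $g$ is concave and Lipschitz, $g(k)\asymp(\log k)^\gamma$, and $\Phi$ is strictly concave by [BS]. The bound on $\tau$ follows from (17).

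Take $N=k=k_i$ and $m=k_{i-1}$. Fix $b\in(\Theta^{-1/\gamma},1)$, so that $m\log N=o(k^b)$. On $[m,k]$ we have $g(x)=g_0+sx$, where
$$g_0\sim\Theta^{i-1},\qquad sk\sim(\Theta-1)\Theta^{i-1}.$$
Put $w=qk-d\,g_0/s$. Then
$$w/k\to\frac{q\Theta-p}{\Theta-1}\in(0,q),\qquad pg(w)=qg(k-w).$$

Let $Z=W_1-w$. Consider two initial states supported on $\{N-1,N\}$, with $Z_0=\pm rw/2+O(1)$. Let $\sigma$ be the first time that
$$W_n>0,\quad\text{or}\quad W_2>k^b,\quad\text{or}\quad|Z|>rw .$$
Set
$$t_*=\frac{(1-b)\log k}{2s}\asymp N(\log N)^{1-\gamma}.$$
We show that $\sigma>t_*$ with probability tending to $1$, by excluding each of the three causes.

*First cause.* The function $\sum_x\eta(x)\beta^{N-x}$ starts below $\beta k$ and has drift at most $g(k)$. By (4), whp $W_n=0$ until time $N^2$.

*Second cause.* Before $\sigma$,
$$g(W_1)\le g(w)+srw=rg(k)=r\Theta^i.$$
Apply Lemma 10 with $j=2$, this $m$, and $G=r\Theta^i$. Since $r^2\Theta<1$, we can choose constants $\lambda,A$ with $\kappa\ge0$. Initially $F\le nB^n$, and $\mathcal LF\le g(m)B^n$ before $\sigma$. By (4), whp $F\le N^4B^n$ on $[0,\sigma\wedge N^2]$. There $W_2\le Cm\log N=o(k^b)$.

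*Third cause.* Before $\sigma$, both $\eta(N-1)=W_1-W_2$ and $\eta(N)=k-W_1$ lie in $[m,k]$. Hence
$$\mathcal LZ=-pg(W_1-W_2)+qg(k-W_1)=-sZ+psW_2 .$$
For $t\le\sigma\wedge t_*$, it follows that
$$e^{st}Z_t=Z_0+O(k^be^{st_*})+\mathcal M_t,$$
where $\mathcal M$ is a martingale. The process $Z$ makes unit jumps at rate at most $g(k)\le Csk$. So $\mathbb E\mathcal M_{\sigma\wedge t_*}^2\le Cke^{2st_*}=Ck^{2-b}$. Also $k^be^{st_*}=k^{(1+b)/2}$. By Doob's inequality, whp
$$\sup_{t\le\sigma\wedge t_*}|e^{st}Z_t-Z_0|=o(k).$$
This excludes the third cause.

The last display also shows that $Z_{t_*}$ has the sign of $Z_0$ with probability tending to $1$. The two laws at time $t_*$ are therefore at total-variation distance $1-o(1)$. At least one of them is at distance $1/2-o(1)$ or more from $\pi$. So $t_{\rm mix}(1/4)\ge t_*$ for large $i$. ∎

## References

[BaS] G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, *Asymptotic Anal.* 4 (1991).

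[BE] M. Bardi, L. C. Evans, On Hopf's formulas for solutions of Hamilton–Jacobi equations, *Nonlinear Anal.* 8 (1984).

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BS] M. Balázs, T. Seppäläinen, A convexity property of expectations under exponential weights, arXiv:0707.4273.

[CIL] M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992).

[CL] M. G. Crandall, P.-L. Lions, Viscosity solutions of Hamilton–Jacobi equations, *Trans. Amer. Math. Soc.* 277 (1983).

[DS] P. Diaconis, L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, *Ann. Appl. Probab.* 6 (1996).

[HS] J. Hermon, J. Salez, Entropy dissipation estimates for inhomogeneous zero-range processes, arXiv:1903.01410.

[JR] N. L. Johnson, C. A. Rogers, The moment problem for unimodal distributions, *Ann. Math. Statist.* 22 (1951).

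[LL] C. Labbé, H. Lacoin, Cutoff phenomenon for the asymmetric simple exclusion process and the biased card shuffling, *Ann. Probab.* 47 (2019).

[LY] S. L. Lu, H.-T. Yau, Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics, *Comm. Math. Phys.* 156 (1993).

[M] L. Miclo, An example of application of discrete Hardy's inequalities, *Markov Process. Related Fields* 5 (1999).

[Ra] O. Rameh, Cutoff phenomenon for asymmetric zero range process with monotone rates, arXiv:2410.05220.

[Re1] F. Rezakhanlou, Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$, *Comm. Math. Phys.* 140 (1991).

[Re2] F. Rezakhanlou, Continuum limit for some growth models II, *Ann. Probab.* 29 (2001).

[W] D. B. Wilson, Mixing times of lozenge tiling and card shuffling Markov chains, *Ann. Appl. Probab.* 14 (2004).
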